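\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\sn}{\mathbb S^{N-1}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\sG}{\mathsf G}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sW}{\mathscr W}
\newcommand{\sP}{\mathscr P}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
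\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\title{\bf Large time expansion to all orders in the multidimensional nonlocal Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Fisher-KPP equations in $\R^N$ or $\Z^N$ whose diffusion is a jump operator of finite range, an elliptic operator, or their sum. No symmetry is required. For compactly supported data, we prove that the solution and its level sets have complete asymptotic expansions in the scale $t^{-i/2}\ln^jt$, uniformly in the direction. We compute the first term beyond the logarithmic delay and the constant shift. It is a multiple of $(N+2)/\sqrt t$ that does not depend on the datum, and it extends the Ebert-van Saarloos correction. We also prove that the constant shift is a $C^\infty$ function of the direction.
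\end{abstract}

\section{Introduction and main results}
\subsection{Model and question}
Let $\G$ be $\R^N$ or $\Z^N$, $N\ge1$, and let $dx$ be the Lebesgue or the counting measure. We study
\begin{equation}\label{kpp}
u_t=Lu+f(u)\quad(t>0,\ x\in\G),\qquad
Lu=\frac12\tr(Q\nabla^2u)+\int\bigl(u(x-h)-u(x)\bigr)\mu(dh).
\end{equation}
Here $\mu$ is a finite nonnegative measure with compact support in $\G$. The matrix $Q$ is either zero or, if $\G=\R^N$, symmetric and positive definite. The datum $u_0\not\equiv0$ is continuous and compactly supported, with $0\le u_0\le1$. The reaction satisfies
\begin{equation}\label{f}
f\in C^\infty([0,1]),\quad f(0)=f(1)=0,\quad f'(1)<0,\quad 0<f(u)\le ru\ \text{ on }(0,1),\quad r:=f'(0).
\end{equation}
Let $\sG_t$ be the probability measure such that $e^{tL}\phi=\sG_t*\phi$. The function $e^{-q\cdot x+\gamma(q)t}$ solves the linearised equation when
\[
\gamma(q)=r+\frac12q\cdot Qq+\int(e^{q\cdot h}-1)\,\mu(dh).
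\]
We assume that the diffusion is irreducible and that all spreading speeds are positive:
\begin{equation}\label{H}
\text{on each ball, $\sG_1$ dominates a positive multiple of $dx$;}\qquad \gamma>0\ \text{ on }\R^N.
\end{equation}
The second condition holds whenever $\mu$ has zero first moment. The first one holds if $Q\ne0$, and on the lattice if the support of $\mu$ generates $\Z^N$ as a semigroup. On $\R^N$ it holds if $\mu$ is even and one of its convolution powers is not singular, because a further power then dominates a continuous function that is positive at $0$. Thus \eqref{H} covers the Laplacian, the discrete Laplacian, jumps uniformly distributed on a sphere ($N\ge2$), and $Lu=\mathcal K*u-u$ for every even, compactly supported probability density $\mathcal K$.

In the cases understood so far, the state $1$ invades the state $0$ behind a front located at a distance of the form $wt-\alpha\ln t+s+o(1)$ in each direction. We ask what the term $o(1)$ contains, and how $s$ depends on the direction.

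\subsection{Known results}
\subsubsection{One space dimension}
For $u_t=u_{xx}+u-u^2$, Bramson \cite{Br} located the front at $2t-\frac32\ln t+x_\infty+o(1)$; PDE proofs are given in \cite{HNRR,NRR1}. Ebert and van Saarloos \cite{EvS} derived formally the next term, $-3\sqrt{\pi/t}$, and Nolen, Roquejoffre and Ryzhik \cite{NRR2} proved it. Graham \cite{Gr1} obtained the terms of order $t^{-1}\ln t$ and $t^{-1}$ for step-like data; see also Berestycki, Brunet and Derrida \cite{BBD}. He also predicted, by an informal argument, an expansion to all orders in powers of $t^{-1/2}$ and $\ln t$.

For nonlocal diffusion, the front is located up to $O(1)$ in \cite{Gr2,BFRZ}. It is located up to $o(1)$ by Roquejoffre \cite{Ro} and, for branching random walks, by A\"id\'ekon \cite{Ai}.

\subsubsection{Second order operators in several dimensions}
For the Laplacian, G\"artner \cite{Ga} found the delay $\frac{N+2}2\ln t$. Roquejoffre, Rossi and Roussier-Michon \cite{RRR} proved convergence to the critical wave with a Lipschitz shift on the sphere. Liang and Zhen \cite{LZ} recently proved that the level sets become convex, and they point out that no further regularity of the shift is known. In periodic media the speed is given by the Freidlin-G\"artner formula \cite{FG}, and Shabani \cite{Sh} located the front up to $O(1)$.

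\subsubsection{Nonlocal operators in several dimensions}
The closest work, and our starting point, is that of Roquejoffre and Zhang \cite{RZ}. They take $Lu=\mathcal K*u-u$ with $\mathcal K$ smooth, even and compactly supported, and assume $f'\le f'(0)$. In each direction they locate the front up to $o(1)$ and prove convergence to the critical wave. They suggest lattices, singular kernels and the weaker condition $f(u)\le f'(0)u$ as possible extensions. For the discrete Laplacian, Hu \cite{Hu} obtains the position up to $O(1)$ along the axes, and an upper bound in the other directions.

\subsection{Travelling waves}
Let $J(y)=\sup_q(q\cdot y-\gamma(q))$. For $e\in\sn$, let $w^*(e)$ be the positive root of $J(we)=0$, and set
\[
y_e=w^*(e)e,\qquad p_e=\nabla J(y_e),\qquad H_e=\nabla^2\gamma(p_e),\qquad D_e=\tfrac12\,p_e\cdot H_ep_e .
\]
We check in Section \ref{s2} that $w^*(e)$ is the Freidlin-G\"artner speed. In the notation of \cite{RZ}, $p_e=\lambda^*(n_e)n_e$. A planar wave $U(p_e\cdot x-\gamma(p_e)t)$ solves \eqref{kpp} when $\cT_eU=f(U)$, where
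\[
\cT_e\phi(z)=-\gamma(p_e)\phi'(z)-\frac12(p_e\cdot Qp_e)\phi''(z)-\int\bigl(\phi(z-p_e\cdot h)-\phi(z)\bigr)\mu(dh).
\]
We denote by $U_e$ the critical wave of Proposition \ref{wave}. It decreases from $1$ to $0$, and it is normalised by $U_e(z)/(ze^{-z})\to1$ as $z\to+\infty$.

\subsection{Results}
We assume \eqref{f} and \eqref{H} throughout, and write the points of $\G$ as $x=|x|e$.

\begin{theorem}\label{t1}
There is $s\in C^\infty(\sn)$ with the following property. For each $\theta\in(0,1)$ there are polynomials $\pi_{i,e}$, $i\ge2$, whose degrees and coefficients are bounded with respect to $e$, such that the functions
\[
Z^n_e(t)=w^*(e)t+\frac1{p_e\cdot e}\biggl[-\frac{N+2}2\ln t+s(e)+U_e^{-1}(\theta)-(N+2)\sqrt{\frac{\pi}{D_et}}+\sum_{i=2}^n\frac{\pi_{i,e}(\ln t)}{t^{i/2}}\biggr]
\]
satisfy, for every $n\ge1$, all large $t$ and all $x\in\G$,
\[
u(t,x)>\theta\ \text{ if }|x|\le Z_e^n(t)-t^{-\frac n2-\frac14},\qquad
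u(t,x)<\theta\ \text{ if }|x|\ge Z_e^n(t)+t^{-\frac n2-\frac14}.
\]
\end{theorem}

We deduce this from an expansion of the solution itself.

\begin{theorem}\label{t2}
There are $s\in C^\infty(\sn)$ and profiles $U_{i,e}(\ell,\zeta)$, $i\ge1$, such that for every $n\ge0$, uniformly in $x\in\G$ as $t\to+\infty$,
\begin{equation}\label{main}
u(t,x)=U_e(\zeta)+\sum_{i=1}^n\frac{U_{i,e}(\ln t,\zeta)}{t^{i/2}}+o(t^{-n/2}),\qquad
\zeta=p_e\cdot x-\gamma(p_e)t+\frac{N+2}2\ln t-s(e).
\end{equation}
Each $U_{i,e}$ is a polynomial in $\ell$. Its coefficients are smooth in $\zeta$ and decay exponentially at $\pm\infty$, with all their derivatives. The degrees and the bounds are uniform in $e$. The first profile is
\begin{equation}\label{U1}
U_{1,e}(\ell,\zeta)=(N+2)\sqrt{\pi/D_e}\;U_e'(\zeta).
\end{equation}
\end{theorem}

The case $n=0$ is the convergence statement of \cite{RZ}, made uniform in the direction and extended to the present class of equations. That paper states its result for $f\in C^1$, but its proof uses $f'(1)<0$ and higher derivatives of $f$. Our proofs do not rely on its results.

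To our knowledge, the terms with $i\ge1$ are new for nonlocal diffusion in every dimension. When $N\ge2$, these terms and the smoothness of $s$ are new for the Laplacian as well. For $u_t=\Delta u+u-u^2$ the level $\theta$ lies at distance
\[
2t-\frac{N+2}2\ln t+s(e)+U^{-1}(\theta)-\frac{(N+2)\sqrt\pi}{\sqrt t}+\frac{\pi_{2,e}(\ln t)}t+\cdots .
\]
Even for $N=1$ we know of no earlier proof of an expansion to all orders. We do not compute $\pi_{2,e}$, nor the degrees in $\ln t$, for which \cite{Gr1} makes a precise prediction in one dimension.

\subsection{Organisation of the paper}
Ahead of the front, the equation behaves like a linear problem with a Dirichlet condition. This point of view comes from \cite{EvS,HNRR,NRR1}. The matching of inner and outer expansions, with free constants carried by Dirichlet eigenmodes, comes from \cite{EvS,NRR2,Gr1}. We measure the distance to the front with the phase $tJ(x/t)$ of geometric optics \cite{FG,ES}, which treats all directions at once.

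The new step is a pair of estimates that improve each other indefinitely. Proposition \ref{inner} turns an error of size $t^{-n/2}$ in the diffusive zone into an error $t^{-(n+1)/2}$ at the front. Proposition \ref{outer} carries this gain back to the diffusive zone, up to a polynomial. Its proof adapts the compactness method of regularity theory \cite{AL,Ca}. Neither estimate needs bounds on the derivatives of $u$.

Section \ref{s2} concerns the waves and Section \ref{s3} the linear equation. Section \ref{s4} locates the front up to $O(1)$, and Section \ref{s5} proves convergence. The expansion is built in Section \ref{s6}, and the theorems are proved in Section \ref{s7}.

\medskip\noindent{\bf Conventions.} We set
\[
k=\tfrac{N+2}2,\qquad \ell=\ln t,\qquad z_+=\max(z,0),\qquad \bar z=1+z_+,\qquad \br\xi=(1+|\xi|^2)^{1/2}.
\]
The support of $\mu$ lies in the ball of radius $R\ge1$. We fix a smooth cut-off $\chi(z)$, equal to $0$ for $z\le0$ and to $1$ for $z\ge1$. We extend $f$ to a function in $C_c^\infty(\R)$ and put $g(u)=ru-f(u)=O(u^2)$. The index $e$ is usually dropped from $p,H,D,U,\cT$. All constants, decay rates, degrees of polynomials and thresholds in $t$ are uniform in $e$.

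\section{Spreading set and critical waves}\label{s2}
\subsection{The spreading set}
We have $\gamma(q)=r+\ln\int e^{q\cdot x}\sG_1(dx)$. By \eqref{H}, $\gamma$ is superlinear, and the covariance matrix $\nabla^2\gamma$ is positive definite. Hence $J$ is smooth, strictly convex and superlinear. With $P=\nabla J$ and $H(y)=\nabla^2\gamma(P(y))$,
\begin{equation}\label{leg}
\nabla\gamma(P(y))=y,\qquad \gamma(P(y))=y\cdot P(y)-J(y),\qquad \nabla^2J(y)=H(y)^{-1}.
\end{equation}
Since $J(0)=-\min\gamma<0$, the point $y_e$ is well defined. It is smooth in $e$, because $p_e\cdot y_e=\gamma(p_e)>0$. Moreover $q\cdot y_e\le\gamma(q)$, with equality only at $q=p_e$. Thus $w^*(e)=\min_{q\cdot e>0}\gamma(q)/(q\cdot e)$, which is the Freidlin-G\"artner formula.

\subsection{The critical wave}
The identity $\gamma(p)=p\cdot\nabla\gamma(p)$ gives $(\cT-r)(e^{-z}\Phi)=-e^{-z}\mathcal L\Phi$, where
\[
\mathcal L\Phi=\frac12(p\cdot Qp)\Phi''+\int e^{p\cdot h}\bigl(\Phi(z-p\cdot h)-\Phi(z)+(p\cdot h)\Phi'(z)\bigr)\mu(dh).
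\]
This operator annihilates affine functions, and
\begin{equation}\label{Lpow}
\mathcal Lz^\alpha=\alpha(\alpha-1)Dz^{\alpha-2}+O(z^{\alpha-3})\qquad(z\to+\infty).
\end{equation}
Let $R_1=R\max_e|p_e|$, and let $\cT_0$ be the differential part of $\cT$. It is a nondegenerate operator of order one or two. Hence $|\phi'(z)|$ is controlled by the supremum of $|\phi|+|\cT\phi|$ within distance $R_1+1$ of $z$. For the equations of this section, exponential bounds on a solution or on a remainder therefore pass to all its derivatives.

Let $\sF$ be the space of smooth functions on $\R$ such that, for some $\nu>0$, the function and all its derivatives are $O(e^{-z_+-\nu|z|})$. We need uniform estimates on the waves, so we give their construction. It uses two classical tools, monotone iteration and the Laplace transform; for the latter see \cite{CC}.

\begin{lemma}\label{tails}
Let $\phi$ be smooth and bounded, and let $\nu\in(0,1)$. The following holds for some $\nu'>0$.
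\begin{itemize}
\item[(i)] If $|\phi|\le C\bar ze^{-z_+}$ and $(\cT-r)\phi=O(e^{-(1+\nu)z_+})$, then $\phi=(Az+B)e^{-z}+O(e^{-(1+\nu')z})$ as $z\to+\infty$, for some constants $A,B$.
\item[(ii)] If $(\cT+\mathsf c(z))\phi=O(e^{\nu z})$ and $\mathsf c\ge c_0>0$ near $-\infty$, then $\phi=O(e^{\nu'z})$ as $z\to-\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\Phi=e^z\phi$ and $G=\mathcal L\Phi=O(e^{-\nu|z|})$. For $-\nu<\operatorname{Re}\lambda<0$, the transform $\hat\Phi(\lambda)=\int e^{\lambda z}\Phi\,dz$ satisfies $\Lambda\hat\Phi=\hat G$, with
\[
\Lambda(\lambda)=\gamma((1+\lambda)p)-(1+\lambda)\gamma(p)=D\lambda^2+O(\lambda^3).
\]
Suppose that $\sigma\ne0$ is real and $\operatorname{Re}\Lambda(\mathrm i\sigma)=0$. Then $Q=0$ and $e^{\mathrm i\sigma p\cdot h}=1$ for $\mu$-almost all $h$, so $\Lambda(\mathrm i\sigma)=-\mathrm i\sigma\gamma(p)\neq0$. Also $|\Lambda(\lambda)|\ge c|\lambda|$ when $|\operatorname{Re}\lambda|\le1$ and $|\lambda|$ is large. By compactness of $\sn$, there is $\nu'<\nu$ such that $0$ is the only zero of $\Lambda$ in the strip $|\operatorname{Re}\lambda|\le\nu'$.

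The function $\hat G$ is holomorphic and bounded in this strip, and square integrable on its edges. So $\hat G/\Lambda$ is integrable on the edges. In the inversion formula, move the line of integration from the left edge to the right one. The double pole at $0$ gives $Az+B$, and the remaining integral is $O(e^{-\nu'z})$.

(ii) For small $\nu'$ we have $(\cT+\mathsf c)e^{\pm\nu'z}\ge\frac{c_0}2e^{\pm\nu'z}$ near $-\infty$. The maximum principle gives $|\phi|\le Ce^{\nu'z}+\eps e^{-\nu'z}$ for every $\eps>0$.
\end{proof}

\begin{proposition}\label{wave}
There is a smooth solution $0<U<1$ of $\cT U=f(U)$ such that, for a constant $\kappa$,
\[
U-(1-\chi)-\chi(z)\,(z+\kappa)e^{-z}\in\sF .
\]
On each bounded interval, $-U'$ is bounded below by a positive constant.
\end{proposition}
\begin{proof}
For $z\ge0$ let $\overline U=\min(1,(z+A)e^{-z})$ and $\underline U=(z-A\sqrt z)_+e^{-z}$. Extend them by $1$ and $0$ respectively to $z<0$. For large $A$ they are an ordered super- and subsolution in the sense of distributions. For $\overline U$ this follows from $f(u)\le ru$. For $\underline U$ it follows from \eqref{Lpow}, since $g(\underline U)\le Cz^2e^{-2z}\le cAz^{-3/2}e^{-z}$ when $z\ge A^2$.

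For $\lambda>0$, the operator $(\lambda+\cT_0)^{-1}$ has the form $\phi\mapsto\int K(v)\phi(\cdot+v)\,dv$, with $K\ge0$ integrable and $K>0$ on $(0,\infty)$. So for large $\lambda$ the map
\[
\phi\mapsto(\lambda+\cT_0)^{-1}\bigl(\lambda\phi+(\cT_0-\cT)\phi+f(\phi)\bigr)
\]
preserves order and commutes with translations. Its iterates starting from $\overline U$ decrease to a nonincreasing solution $U\ge\underline U$, which is smooth by the equation. Apply Lemma \ref{tails}(i) to $U$, and Lemma \ref{tails}(ii) to $1-U$ with $\mathsf c=f(U)/(1-U)$. This gives the two tails.

Finally, $\varphi=-U'\ge0$ satisfies $(\lambda+\cT_0)\varphi\ge\varphi$ for large $\lambda$, so $\varphi\ge\int K(v)\varphi(\cdot+v)\,dv$. As $\varphi\ge\frac12ze^{-z}$ for large $z$, the lower bound follows.
\end{proof}

\subsection{The linearised operator}
Let $\cS=\cT-f'(U)$. The next lemma is what allows us to dispense with $f'\le f'(0)$.

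\begin{lemma}\label{bar}
For $\alpha\in(0,1)$ there is a smooth function $b_\alpha\asymp\bar z^\alpha e^{-z_+}$, with bounded derivatives and equal to $z^\alpha e^{-z}$ for large $z$, such that $\cS b_\alpha\ge c\bar z^{-2}b_\alpha$ on $\R$.
\end{lemma}
\begin{proof}
Let $\varphi=-U'$ and $\beta=z^\alpha e^{-z}$. Then $\cS\varphi=0$, and \eqref{Lpow} gives $z_1>R_1+1$ such that $\cS\beta\ge cz^{-2}\beta$ for $z\ge z_1$. Choose $\sigma>0$ with $\beta/\varphi\ge2\sigma$ on $[z_1-R_1,z_1+R_1]$. Let $F$ be smooth, concave and nondecreasing, with $F(v)=v$ for $v\le\sigma$ and $F$ constant for $v\ge2\sigma$. Define
\[
b^0=F(2\sigma)\varphi\ \text{ for }z\le z_1,\qquad b^0=\varphi F(\beta/\varphi)\ \text{ for }z\ge z_1.
\]
Then $\cS b^0=0$ for $z\le z_1$. At a point $z\ge z_1$ where $\beta/\varphi=v$, the function $(F(v)-vF'(v))\varphi+F'(v)\beta$ touches $b^0$ from above, so $\cS b^0\ge F'(v)\cS\beta\ge0$. Since $\beta/\varphi\to0$, there is $z_2$ beyond which $b^0=\beta$ and $\cS b^0\ge cz^{-2}\beta$.

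For large $\lambda$ we have $\cS(-e^{\lambda z})\ge e^{\lambda z}$, because $\gamma(p)>0$. Also $\cS1=-f'(U)\ge c$ near $-\infty$. Hence $\cS(1-Ae^{\lambda z})\ge c$ on $\R$ for large $A$. Take
\[
b_\alpha=b^0+\delta\,(1-Ae^{\lambda z})\bigl(1-\chi(z-z_2-R_1)\bigr)
\]
with $\delta>0$ small.
\end{proof}

\begin{lemma}\label{solveS}
For each $\psi\in\sF$, the equation $\cS\phi=\psi$ has exactly one solution in $\sF+\R\chi e^{-z}$.
\end{lemma}
\begin{proof}
Monotone iteration between $\pm Cb_{1/2}$ gives a solution with $|\phi|\le Cb_{1/2}$. Lemma \ref{tails} applies to it, and this bound forces $A=0$. If $\cS\phi=0$ and $\phi\in\sF+\R\chi e^{-z}$, then $\phi/b_{1/2}\to0$ at $\pm\infty$. A nonzero extremum of this ratio would contradict $\cS b_{1/2}>0$.
\end{proof}

\section{The linear equation ahead of the front}\label{s3}
\subsection{Comparison and the heat kernel}
Let $\cO$ be a bounded, relatively open subset of $(t_0,t_1]\times\G$. Its \emph{collar} is the set of $(t,x)\notin\cO$ such that $(t,x')\in\overline\cO$ for some $x'$ with $|x'-x|\le R$. It includes the initial slice. If $(\partial_t-L-\mathsf c)v\ge0$ in $\cO$ with $\mathsf c$ bounded, and $v\ge0$ on the collar, then $v\ge0$ in $\cO$. To see this, consider a negative minimum of $e^{-\lambda t}v$ with $\lambda$ large. The same principle holds for \eqref{kpp}, and after conjugation by a positive function.

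Let $\sG_t^q=e^{q\cdot x-t(\gamma(q)-r)}\sG_t$. This is a convolution semigroup of probability measures, with mean $t\nabla\gamma(q)$ and covariance $t\nabla^2\gamma(q)$.

\begin{lemma}\label{kernel}
For bounded $q$, $t\ge1$ and $h\in\G$, every unit ball has $\sG_t^q$-measure at most $Ct^{-N/2}$, and
\[
\|\sG_t^q(\cdot+h)-\sG_t^q\|_{TV}\le C(1+|h|)t^{-1/2}.
\]
\end{lemma}
\begin{proof}
We use a splitting that is standard in coupling theory; see for instance \cite{SW}. Let $\mathsf m$ be the uniform law on $[-1,1]^N\cap\G$. By \eqref{H}, $\sG_1^q\ge\vartheta\mathsf m$ for some $\vartheta>0$. So $\sG_t^q$ is a mixture of convolutions of $\mathsf m^{*n}$ with probability measures, where $n$ is binomial with parameters $(\lfloor t\rfloor,\vartheta)$. For $n\ge1$, the density of $\mathsf m^{*n}$ is a product of $N$ symmetric unimodal densities bounded by $Cn^{-1/2}$. Thus $\mathsf m^{*n}$ satisfies both estimates with $1+n$ in place of $t$. It remains to average over $n$.
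\end{proof}

Since $0\le f(u)\le ru$, we deduce that for $t\ge1$ and bounded $q$,
\begin{equation}\label{lin}
0<u(t,x)\le e^{-q\cdot x+t\gamma(q)}\,\sG_t^q*(e^{q\cdot x}u_0)\le Ct^{-N/2}e^{-q\cdot x+t\gamma(q)}.
\end{equation}

\subsection{The phase and the conjugated operator}
From now on,
\[
y=\frac xt,\qquad z=tJ(y)+k\ell,\qquad V=e^zu,\qquad \cN v=e^z(\partial_t-L-r)(e^{-z}v).
\]
None of these depends on $e$, and $\cN V=-e^zg(u)$. By \eqref{leg},
\begin{equation}\label{dz}
\partial_tz=-\gamma(P(y))+k/t,\qquad\nabla_xz=P(y),\qquad\nabla_x^2z=t^{-1}H(y)^{-1}.
\end{equation}
A dot denotes the time derivative at fixed $y$. For a smooth function $v(t,y)$, bounded $y$ and any $n\ge3$,
\begin{equation}\label{N}
\cN v=\dot v-\frac vt-\sum_{i=2}^{n-1}t^{-i}\mathcal A_iv+O\bigl(t^{-n}\|v(t,\cdot)\|_{C^n(B(y,R/t))}\bigr).
\end{equation}
Here $\mathcal A_i$ is a differential operator in $y$ of order at most $i$, with smooth coefficients. The principal part of $\mathcal A_2$ is $\frac12\tr(H(y)\nabla_y^2)$.

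To check \eqref{N}, expand $v(t,y-h/t)$ and
\[
e^{z(t,x)-z(t,x-h)}=e^{P\cdot h}\Bigl(1-\frac{h\cdot H(y)^{-1}h}{2t}+\cdots\Bigr)
\]
in powers of $1/t$. Use the identities $QP+\int he^{P\cdot h}d\mu=y$ and $Q+\int h\otimes h\,e^{P\cdot h}d\mu=H(y)$. This gives
\[
e^z(L+r)(e^{-z}v)=\gamma(P)v-\frac1t\Bigl(y\cdot\nabla_yv+\frac N2v\Bigr)+t^{-2}\mathcal A_2v+\cdots,
\]
while $e^z\partial_t(e^{-z}v)=\dot v-t^{-1}y\cdot\nabla_yv+(\gamma(P)-k/t)v$.

We also set $\cM=\cN+1/t$, so that $\cN(tE)=t\cM E$.

\subsection{An estimate in the diffusive zone}
Given $e$, put
\[
X=x-ty_e,\qquad\eta=X/t=y-y_e,\qquad\xi=X/\sqrt t .
\]
For $|\eta|\le1$ we have
\begin{equation}\label{zX}
z=p\cdot X+k\ell+O(|\xi|^2).
\end{equation}

\begin{definition}
We write $F\prec G$ on a set if, for every $\eps>0$, there are $\delta,C,T>0$, independent of $e$, such that $|F|\le Ct^\eps G$ at all points of the set with $t\ge T$ and $|\xi|\le t^\delta$. If no set is named, there is no further restriction.
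\end{definition}

For example, $\ell\prec1$, $\xi\prec1$ and $z\prec\sqrt t$.

The reflection $\mathcal R\eta=\eta-D^{-1}(p\cdot\eta)Hp$ fixes the hyperplane $\{p\cdot\eta=0\}$ and preserves the operator $\tr(H\nabla^2)$. Let $\sP_j$ be the space of polynomials $w(1/t,\eta)$ that are odd under $\mathcal R$ and satisfy
\[
\dot w=\frac1{2t^2}\tr(H\nabla_\eta^2w),\qquad w(1/t,\eta)=t^{-j/2}w(1,\xi).
\]
The first relation is a heat equation in the time variable $-1/t$. Note that $\sP_1=\R\,p\cdot\eta$.

\begin{proposition}\label{outer}
Let $j\ge1$. Let $E(t,x)$ be continuous, $C^1$ in $t$, and $C^2$ in $x$ if $Q\ne0$. Assume that
\begin{gather*}
E\prec t^{-j/2}\ \text{ on }\{z\ge\ell^2\},\qquad E\prec t^{-(j+1)/2}\ \text{ on }\{\ell^2\le z\le2\ell^2\},\\
t\cM E\prec t^{-(j+1)/2}\ \text{ on }\{z\ge2\ell^2\}.
\end{gather*}
Then there is $w\in\sP_j$, bounded uniformly in $e$, such that $E-w\prec t^{-(j+1)/2}$ on $\{z\ge\ell^2\}$.
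\end{proposition}

\begin{proof}
Fix $\eps\in(0,1/10)$. Choose $\delta<1/4$ such that the hypotheses hold with the factor $Ct^\eps$ for $|\xi|\le2t^\delta$, and fix $m\ge j+1+1/\delta$. Consider the subsets of $\G$
\[
\Omega_t=\{z\ge\ell^2,\ |\xi|\le2t^\delta\},\qquad\Omega_t^\circ=\{z>2\ell^2,\ |\xi|<t^\delta\},
\]
and the quantities
\[
\|F\|_t=\sup_{\Omega_t}\frac{|F|}{\br\xi^m},\qquad
[F]_t=\sup_{\Omega_t\setminus\Omega_t^\circ}\frac{|F|}{\br\xi^m}+\sup_{\Omega_t^\circ}\frac{t|\cM F|}{\br\xi^m}.
\]
The hypotheses give
\begin{equation}\label{hyp}
\|E\|_t\le Ct^{\eps-j/2},\qquad[E]_t\le Ct^{\eps-(j+1)/2}.
\end{equation}
Given $T$, we use the variables $\tau=t/T\ge1$ and $Y=\sqrt T\eta$, so that $\xi=\sqrt\tau\,Y$. By \eqref{N}, a smooth function $\phi(\tau,Y)$ satisfies
\begin{equation}\label{resc}
T\cM\phi=\phi_\tau-\frac1{2\tau^2}\tr\bigl(H(y)\nabla_Y^2\phi\bigr)+O\bigl(T^{-1/2}\tau^{-2}\|\phi(\tau,\cdot)\|_{C^3(B(Y,1))}\bigr).
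\end{equation}

\medskip\noindent{\bf Step 1. Polynomials and growth.}
Let $\sP=\sP_1\oplus\dots\oplus\sP_j$. For $w=\sum w^l\in\sP$ and large $t$,
\begin{equation}\label{poly}
\|w\|_t\asymp\sum_{l=1}^jt^{-l/2}|w^l|,\qquad[w]_t\le Ct^{-1/2}\ell^2\|w\|_t,
\end{equation}
where $|w^l|$ is the norm of the coefficients. The first estimate is the equivalence of norms on polynomials in $\xi$ of degree at most $j$. For the second, there are three contributions:
\begin{itemize}
\item $w$ is divisible by $p\cdot\xi$, which by \eqref{zX} is $O(t^{-1/2}\ell^2\br\xi^2)$ where $\ell^2\le z\le2\ell^2$;
\item where $|\xi|\ge t^\delta$, we have $\br\xi^{j-m}\le1/t$;
\item \eqref{resc} with $T=t$ gives $t|\cM w|\le Ct^{-1/2}\br\xi^{j+1}\|w\|_t$.
\end{itemize}

By \eqref{resc}, the function $\phi=e^{A(1-1/\tau)}\br Y^m$ satisfies $T\cM\phi\ge\tau^{-2}\phi$ for a large fixed $A$. Let $M\ge2$ and $[F]=\sup_{T\le t\le M^2T}[F]_t$. By comparison, for any $F$,
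\begin{equation}\label{growth}
|F|\le e^A\bigl(\|F\|_T+M^{m+2}[F]\bigr)\br Y^m\quad\text{on }\Omega_t,\quad T\le t\le M^2T.
\end{equation}

\medskip\noindent{\bf Step 2. Improvement at one scale.}
We claim that there is $C_0$, independent of $M$, such that for $T\ge T_M$, all $e$ and all $F$,
\begin{equation}\label{one}
\inf_{w\in\sP}\|F-w\|_{M^2T}\le C_0M^{-j-1}\|F\|_T+C_M[F].
\end{equation}
Suppose that this fails for given $C_0$ and $M$, whatever $C_M$ and $T_M$. After normalisation there are $T_n\to\infty$, $e_n\to e$ and $F_n$ with
\begin{equation}\label{contra}
\|F_n\|_{T_n}\le1,\qquad[F_n]\to0,\qquad\inf_{w\in\sP}\|F_n-w\|_{M^2T_n}\ge C_0M^{-j-1}.
\end{equation}
By \eqref{growth}, $|F_n|\le2e^A\br Y^m$ for large $n$. In the variable $Y$, the sets $\Omega_t$ converge locally to the half-space $\{p\cdot Y\ge0\}$, and the sets $\Omega_t\setminus\Omega^\circ_t$ to its boundary.

\emph{Interior compactness.} In this paragraph $p$, $H$ and $X$ refer to $e_n$. Put $v_n=\tau^{-N/2}e^{p\cdot X-tJ(y)}F_n$. The factor in front of $F_n$ converges locally uniformly to a positive Gaussian in $Y$. If $L^p$ is the generator of $\sG_t^p*$, then $(\partial_t-L^p)v_n$ equals this factor times $\cM F_n$, so it is locally $o(1/T_n)$.

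Let $(t_1,X_1)$ correspond to a point in a compact subset of $(1,M^2]\times\{p\cdot Y>0\}$. Fix $\rho$ so small that the cylinder $|X-X_1|\le3\rho\sqrt{T_n}$, $0\le t_1-t\le\rho^2T_n$ stays in a larger such subset. For $\sigma<\rho$ let $t_0=t_1-\sigma^2T_n$. Let $\tilde v$ solve $\tilde v_t=L^p\tilde v$ on $\G$ for $t\ge t_0$, with datum $v_n(t_0)$ cut off between the radii $2\rho\sqrt{T_n}$ and $3\rho\sqrt{T_n}$. Since $(\partial_t-L^p)|X-X_1|^2=-\tr H$, comparison gives
\[
|v_n-\tilde v|\le C\,\frac{|X-X_1|^2+t-t_0}{T_n}\qquad\text{for }|X-X_1|\le\rho\sqrt{T_n},\quad t_0\le t\le t_1 .
\]
Let $(t,X)$ be a point with $t\le t_1$ and $d:=T_n^{-1/2}(|X-X_1|+\sqrt{t_1-t})\le\sigma/2$. Write $\tilde v(t_1)=\sG^p_{t_1-t}*\tilde v(t)$, and bound the spatial increments of $\tilde v(t)$ by Lemma \ref{kernel}. The measure $\sG^p_{t_1-t}$ has mean $(t_1-t)y_{e_n}$ and variance $O(t_1-t)$. Hence the values of $v_n$ at the two points differ by at most
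\[
C\sigma^2+C(d+T_n^{-1/2})/\sigma .
\]
As $\sigma$ is arbitrary, the $F_n$ are asymptotically equicontinuous. A subsequence converges locally uniformly in $(1,M^2]\times\{p\cdot Y>0\}$ to a continuous function $F_\infty$.

\emph{The limit equation.} If $\phi$ is smooth and $F_\infty-\phi$ has a strict local extremum, then $F_n-\phi$ has an extremum nearby. Evaluating $\cM$ there and using \eqref{resc}, as in \cite{BS}, we see that
\begin{equation}\label{heat}
\partial_\tau F_\infty=\frac1{2\tau^2}\tr(H\nabla_Y^2F_\infty)
\end{equation}
holds in the viscosity sense, and hence classically.

\emph{The boundary.} Let $\tau_0\in(1,M^2]$ and $p\cdot Y_0=0$. For large $A'$, the function
\[
\phi=p\cdot Y-A'(p\cdot Y)^2+|Y-Y_0|^2+(\tau-\tau_0)^2
\]
is a strict supersolution of \eqref{heat} near $(\tau_0,Y_0)$. In a small half-ball it is at least the squared distance to that point. By \eqref{resc} and comparison, $|F_n|\le C\phi+o(1)$ there. So $F_\infty$ vanishes continuously on the hyperplane, and the convergence at $\tau=M^2$ is uniform on $\{|Y|\le1\}$.

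\emph{Conclusion of the step.} The odd extension of $F_\infty$ solves \eqref{heat} in $(1,M^2]\times\R^N$ and is bounded by $C\br Y^m$. The time $-1/\tau$ covers an interval of length at least $3/4$. Hence the derivatives of $F_\infty(M^2,\cdot)$ in the unit ball are bounded independently of $M$. Its Taylor polynomial $\pi$ of degree $j$ at $0$ is odd, and
\[
|F_\infty(M^2,Y)-\pi(Y)|\le C|Y|^{j+1}\ \text{ for }|Y|\le1,\qquad |F_n-\pi|\le C|Y|^m\ \text{ for }|Y|\ge1 .
\]
At this time $Y=\xi/M$, so both bounds are at most $CM^{-j-1}\br\xi^m$, with $C$ independent of $M$ and $C_0$. The odd part of $\pi$ for the reflection associated with $e_n$ tends to $\pi$. Solving the heat equation with this polynomial datum shows that it is the value at $t=M^2T_n$ of an element of $\sP$. This contradicts \eqref{contra} if $C_0>C$, and \eqref{one} follows.

\medskip\noindent{\bf Step 3. Iteration.}
Let $\beta=\frac{j+1}2-2\eps$, and choose $M$ with $C_0M^{-j-1}\le\frac12M^{-2\beta}$. Let $T_i=M^{2i}T_0$ with $T_0$ large. Let $w_i\in\sP$ minimise $\|E-w\|_{T_i}$, and let $d_i$ be the minimum.

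Since $\|w_i\|_{T_i}\le2\|E\|_{T_i}$, \eqref{hyp} and \eqref{poly} give $[E-w_i]_t\le CT_i^{-\beta}$ on $[T_i,T_{i+1}]$. By \eqref{one},
\[
d_{i+1}\le\tfrac12M^{-2\beta}d_i+CT_i^{-\beta},
\]
so $d_i\le CT_i^{-\beta}$. By \eqref{growth}, $\|E-w_i\|_t\le CT_i^{-\beta}$ on $[T_i,T_{i+1}]$. Therefore $|w_{i+1}^l-w_i^l|\le CT_i^{l/2-\beta}$. As $\beta>j/2$, the $w_i$ converge to some $w\in\sP$, and $\|E-w\|_t\le Ct^{-\beta}$.

By \eqref{hyp} and \eqref{poly}, $w^l=0$ for $l<j$. The estimate $\|E-w\|_t=o(t^{-j/2})$ determines $w$, which is thus independent of $\eps$. Finally, $|E-w|\le Ct^{3\eps-(j+1)/2}$ for $|\xi|\le t^{\eps/m}$.
\end{proof}

\section{Upper and lower barriers}\label{s4}

\begin{proposition}\label{rough}
There is $\nu>0$ such that, for large $t$ and $z\le t/8$,
\[
c\,\bar ze^{-z_+}\le u\le C\bar ze^{-z_+},\qquad 1-u\le Ce^{\nu z}.
\]
\end{proposition}

We prove this in the region $\{z\le2t\}$, where $y$ is bounded. Where $z\ge0$ we have $D(y):=\frac12P\cdot H(y)P\ge c$, because $P$ vanishes only where $J=-r$. Since $\dot z=(z+k-k\ell)/t$, \eqref{N} gives
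\begin{equation}\label{Nz}
\cN z=\frac{k-k\ell-\mathcal A_2J}t+O\Bigl(\frac\ell{t^2}\Bigr),\qquad\cN1=-\frac1t+O(t^{-2}).
\end{equation}
For large $z$ it also gives
\begin{equation}\label{Npow}
\cN z^\alpha=\alpha(1-\alpha)D(y)z^{\alpha-2}+(\alpha-1)\frac{z^\alpha}t+O\Bigl(z^{\alpha-3}+\frac{\ell z^{\alpha-1}}t\Bigr).
\end{equation}
The last formula remains valid if a constant is added to $z$.

For $A\ge1$ let $S_A=t^{-1/4}z+t^{-1/2}z^{3/2}-Az^{1/4}$. Then
\[
-\cN S_A=\frac z{4t^{5/4}}+D(y)\Bigl(\frac3{4\sqrt{tz}}+\frac{3A}{16z^{7/4}}\Bigr)\bigl(1+O(z^{-1})\bigr)+O\Bigl(A\frac{z^{1/4}+\ell}t\Bigr).
\]
The sum $t^{-5/4}z+(tz)^{-1/2}$ exceeds both $t^{-3/4}$ and $t^{-7/8}z^{1/4}$. So there is a large $z_0$, independent of $A$, such that
\begin{equation}\label{SA}
-\cN S_A\ge c\,(t^{-3/4}+Az^{-7/4})\qquad\text{for }z_0\le z\le2t,\quad t\ge T(A).
\end{equation}

\subsection{The upper barrier}
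Taking $q=P(y)$ in \eqref{lin} gives $V\le Ct$. Also $V\le e^z$ and $\cN V\le0$. In $\{t>T,\ z_0<z<t/4\}$ we have $\cN(z-S_1)\ge0$ by \eqref{Nz} and \eqref{SA}. On the collar, $z-S_1\ge z/4\ge cV$. By comparison, $V\le Cz$ in this region, and hence $V\le C\bar z$ for all $z\le2t$. Together with $u\le1$, this is the upper bound.

\subsection{The lower barrier}
We have $\cN V+\frac{g(u)}uV=0$, and now $0\le g(u)/u\le Cze^{-z}$ for $z_0\le z\le t$. Let
\[
\underline V=z+S_A-4z^2/t\le3z-Az^{1/4}.
\]
By \eqref{Npow}, $\cN(z^2/t)=O(\ell/t)$. Hence, for $A$ and then $T$ large, \eqref{SA} gives $\cN\underline V+\frac{g(u)}u\underline V\le0$ in $\{t>T,\ z_0<z<t\}$. The function $\underline V$ is negative on the parts of the collar near $z=z_0$ and $z=t$, and $V(T,\cdot)>0$. So $V\ge c\underline V$. Consequently $V\ge cz$ for $z_1\le z\le t/8$, with $z_1$ a large constant.

\subsection{Conclusion}
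We now have $u\ge c$ on the collar of $\{t>T,\ z<z_1\}$. Since $(\partial_t-L)u\ge0$, the same bound holds inside. By \eqref{f}, $f(u)\ge c_1(1-u)$ there for some $c_1>0$, so $(\partial_t-L+c_1)(1-u)\le0$. By \eqref{dz}, $(\partial_t-L+c_1)e^{\nu z}\ge0$ for small $\nu$. Thus $1-u\le Ce^{\nu z}$, and Proposition \ref{rough} is proved.\qed

\section{Convergence at the front}\label{s5}
Suppose that $|\partial_tZ+\gamma(p)|+|\nabla Z-p|+|\nabla^2Z|\le d\le1$ on $B(x,R)$. Then the chain rule gives
\begin{equation}\label{frozen}
(\partial_t-L)\phi(Z)=(\cT\phi)(Z)+O\Bigl(d\sup_{|v-Z|\le C}\bigl(|\phi'(v)|+|\phi''(v)|\bigr)\Bigr).
\end{equation}
For $Z=z$ one can take $d=C(|\eta|+1/t)$, by \eqref{dz}.

\subsection{Selection of the shift}

\begin{proposition}\label{conv}
There is a bounded function $s=s(e)$ such that $u-U(z-s)\prec e^{-z_+}$. Moreover, for some $\delta>0$,
\[
\sup_{|\xi|\le t^\delta}|u-U(z-s)|\to0\qquad(t\to+\infty).
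\]
\end{proposition}
\begin{proof}
By Proposition \ref{rough}, the function $E=V/t$ satisfies the hypotheses of Proposition \ref{outer} with $j=1$; indeed $t\cM E=-e^zg(u)=O(z^2e^{-z})$. Using \eqref{zX}, we obtain $a=a(e)$ with
\begin{equation}\label{az}
V-az\prec1\quad\text{on }\{z\ge\ell^2\}.
\end{equation}
Proposition \ref{rough} at points where $z\asymp\sqrt t$ shows that $c\le a\le C$. Put $s=\ln a$. The first assertion follows from \eqref{az} where $z\ge\ell^2$, and from Proposition \ref{rough} elsewhere.

By \eqref{az} there is $\delta<1/8$ such that $V=az(1+o(1))$ for $z\ge t^{1/10}$ and $|\xi|\le t^{2\delta}$. For small $\eps>0$ let $\phi_\pm=U\pm\eps b_{1/2}$. By Lemma \ref{bar},
\begin{equation}\label{slack}
\pm\bigl(\cT\phi_\pm-f(\phi_\pm)\bigr)\ge c\,\eps\,\bar z^{-3/2}e^{-z_+}.
\end{equation}
We have $\phi_+\ge1$ near $-\infty$ and $\sup\phi_-<1$. We also have $\phi_+\ge c\bar ze^{-z_+}$ and $\phi_-\le C\bar ze^{-z_+}$. So Proposition \ref{rough} gives $\Theta=\Theta(\eps)$ such that, for all $\sigma\ge\Theta$ and $z\le t/8$,
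\begin{equation}\label{trap}
\phi_-(z-s+\sigma)\le u\le\phi_+(z-s-\sigma).
\end{equation}

Take $(t_1,X_1)$ with $t_1$ large and $|X_1|\le t_1^{1/2+\delta}$. Set
\[
\sigma(t,x)=\eps+2\Theta\,\frac{|X-X_1|^2+t_1-t}{t_1},\qquad
\cO=\Bigl\{\frac{t_1}2<t\le t_1,\ |X-X_1|<\sqrt{t_1},\ z<t^{1/10}\Bigr\}.
\]
For $Z=z-s\mp\sigma$, the error in \eqref{frozen} is $O(t^{\delta-1/2}\bar ze^{-z_+})$. It is absorbed by \eqref{slack}, since $\bar z^{5/2}\le Ct^{1/4}$ in $\cO$. Thus the two bounds in \eqref{trap} are a sub- and a supersolution in $\cO$.

At each point of the collar, either $\sigma\ge\Theta$ or $z\ge t^{1/10}$. In the second case $\phi_\pm(z-s\mp\sigma)=e^{\pm\sigma}aze^{-z}(1+o(1))$, with $\sigma\ge\eps$. So \eqref{trap} holds on the collar, and therefore in $\cO$. At $(t_1,X_1)$ we have $\sigma=\eps$, which gives $|u-U(z-s)|\le C\eps$ if $z<t_1^{1/10}$. For larger $z$, both functions are $o(1)$.
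\end{proof}

\subsection{A gain of half a power}
Write $\Res[\tilde u]=(\partial_t-L)\tilde u-f(\tilde u)$.

\begin{proposition}\label{inner}
Let $n\ge0$, and let $\tilde u$ be smooth, with
\[
\tilde u-U(z-s)\prec t^{-\frac12}\bar ze^{-z_+},\qquad\Res[\tilde u]\prec t^{-\frac{n+1}2}\bar z^{-1}e^{-z_+},\qquad u-\tilde u\prec t^{-\frac n2}e^{-z_+}.
\]
Then $u-\tilde u\prec t^{-\frac{n+1}2}\bar ze^{-z_+}$.
\end{proposition}
\begin{proof}
Fix $\eps\in(0,1/10)$. Choose $\delta<1/4$ such that, for $|\xi|\le2t^\delta$, the hypotheses hold with the factor $Ct^\eps$ and the convergence in Proposition \ref{conv} holds. The difference $u-\tilde u$ solves
\[
\cD(u-\tilde u)=-\Res[\tilde u],\qquad\cD=\partial_t-L-\mathsf c,\qquad\mathsf c=\int_0^1f'\bigl(\tilde u+\lambda(u-\tilde u)\bigr)d\lambda .
\]
By Propositions \ref{rough} and \ref{conv}, $\mathsf c=r+O(\bar ze^{-z_+})$ and $\mathsf c=f'(U(z-s))+o(1)$. With $m=1/\delta$ and $T$ large, let
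\[
B=b_{1-\eps}(z-s),\qquad G=t^{3\eps-\frac{n+1}2}\br\xi^m,\qquad\cO=\{t>T,\ |\xi|<t^\delta,\ z<t^{1/2-\eps}\}.
\]

We first claim that $\cD B\ge c\bar z^{-2}B$ in $\cO$. Where $z$ exceeds a large constant, $B=e^{s-z}(z-s)^{1-\eps}$, and the claim follows from \eqref{Npow} because $z^2=o(t)$. Below that constant, \eqref{frozen} gives $\cD B=(\cS b_{1-\eps})(z-s)+o(1)$, and Lemma \ref{bar} applies.

Next, $B(t,x-h)=B\,(e^{P\cdot h}+O(1/\bar z))$ and $\nabla_xB=B\,(-P+O(1/\bar z))$. Since $\nabla\gamma(P)=y$, the product rule gives
\[
\cD(BG)=G\,\cD B+B\dot G+O\Bigl(B\,\frac{|\nabla_xG|}{\bar z}+B\sup_{|x'-x|\le R}|\nabla_x^2G|\Bigr)=G\,\cD B+BG\,O\Bigl(\frac1t+\frac1{\bar z\sqrt t}\Bigr).
\]
The last factor is $o(\bar z^{-2})$ in $\cO$. Therefore
\[
\cD(BG)\ge c\,t^{3\eps-\frac{n+1}2}\bar z^{-1-\eps}e^{-z_+}\ge|\Res[\tilde u]|\qquad\text{in }\cO .
\]

At the points of $\{|\xi|\le2t^\delta\}$ where $z\ge t^{1/2-\eps}$ or $|\xi|\ge t^\delta$, we have $BG\ge c\,t^{3\eps/2-n/2}e^{-z_+}\ge|u-\tilde u|$. At time $T$, the function $BG$ has a positive lower bound on $\{|\xi|\le2T^\delta\}$. By comparison, $|u-\tilde u|\le CBG$ for $t\ge T$ and $|\xi|\le t^\delta$. Restricting to $|\xi|\le t^{\eps/m}$ gives the result with the factor $t^{4\eps}$.
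\end{proof}

\section{The expansion to all orders}\label{s6}
From now on $\cS$ stands for $\cT-f'(U(\cdot-s))$. Lemma \ref{solveS} is unaffected by this translation.

\subsection{Outer and inner terms}
Choose vectors $q_1,\dots,q_{N-1}$ with $q_i\cdot Hp=0$ and $q_i\cdot Hq_l=2\delta_{il}$. Set
\[
\xi'=(q_i\cdot\xi)_{1\le i\le N-1},\qquad\omega=z/\sqrt{Dt}.
\]
The functions
\begin{equation}\label{chart}
J(y)=\frac{z-k\ell}t=\frac{\sqrt D\,\omega}{\sqrt t}-\frac{k\ell}t,\qquad q_i\cdot\eta=\frac{\xi_i'}{\sqrt t}
\end{equation}
form a chart near $y_e$. So every smooth function of $y$ has a Taylor expansion in powers of $t^{-1/2}$. Its coefficients may be taken polynomial either in $(\ell,\xi',\omega)$ or in $(\ell,\xi',z)$.

We use two spaces of polynomials in $(\ell,\xi')$:
\begin{itemize}
\item the \emph{outer terms} $\sW$, whose coefficients are smooth functions of $\omega\in[0,\infty)$ with all derivatives of polynomial growth;
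\item the \emph{inner terms} $\sI$, whose coefficients are functions of $z$ belonging to $\sF$.
\end{itemize}

We have $t\dot\ell=1$, $t\dot\xi'=\xi'/2$ and $t\dot\omega=\omega/2+k(1-\ell)/\sqrt{Dt}$. Also $\nabla_y\omega=\sqrt{t/D}\,P(y)$ and $\nabla_y\xi_i'=\sqrt t\,q_i$. Hence, for $W\in\sW$ and $z\ge\ell^2$, \eqref{N} gives
\begin{equation}\label{NW}
\cN(t^{-n/2}W)=t^{-n/2-1}\bigl(\cH_nW+t^{-1/2}W^{(1)}+t^{-1}W^{(2)}+\cdots\bigr),\qquad W^{(i)}\in\sW,
\end{equation}
where
\[
\cH_n=\partial_\ell+\tfrac12(\omega\partial_\omega+\xi'\cdot\nabla_{\xi'})-\partial_\omega^2-\Delta_{\xi'}-\tfrac{n+2}2 .
\]
Each truncation of \eqref{NW} leaves a remainder that is $\prec$ the first omitted power of $t$.

\begin{lemma}\label{solveH}
For $G\in\sW$ and a polynomial $\mathsf h(\ell,\xi')$, there is $W\in\sW$ with $\cH_nW=G$ and $W|_{\omega=0}=\mathsf h$.
\end{lemma}
\begin{proof}
Subtracting $\mathsf h$, we may assume $\mathsf h=0$. Expansion in Hermite polynomials of $\xi'$ leaves finitely many problems of the form
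\[
(\partial_\ell+\cH-\lambda)F=G,\qquad F|_{\omega=0}=0,\qquad\cH=\tfrac\omega2\partial_\omega-\partial_\omega^2 .
\]
With the Dirichlet condition, $\cH$ is self-adjoint in $L^2(\R_+,e^{-\omega^2/4}d\omega)$. It has compact resolvent, and its eigenfunctions are the odd Hermite polynomials. Write $G=G^0+G^\perp$, where $G^0$ is the projection on $\ker(\cH-\lambda)$. A solution is given by the finite sum
\[
F=\int_0^\ell G^0\,d\ell'+\sum_{i\ge0}(-\partial_\ell)^i(\cH-\lambda)^{-i-1}G^\perp .
\]

It remains to check that $F=(\cH-\lambda)^{-1}G$ inherits polynomial growth from $G$. Let $|G|\le C(1+\omega)^m$ with $m>2\lambda$. For large $\omega_1$ we have $(\cH-\lambda)\omega^m\ge c\omega^m$ on $(\omega_1,\infty)$, and the Dirichlet spectrum of $\cH$ on this half-line lies above $\lambda$. Testing with $(\pm F-C\omega^m)_+$ gives $|F|\le C\omega^m$ there. Then
\[
F'(\omega)=e^{\omega^2/4}\int_\omega^\infty e^{-v^2/4}(G+\lambda F)\,dv
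\]
has polynomial growth, and the equation gives the same for the higher derivatives.
\end{proof}

\subsection{The residual of an ansatz}
An \emph{ansatz} is a finite sum
\[
\tilde u=U(z-s)+\sum_{i\ge0}t^{-i/2}\bigl(\chi(z)e^{-z}W_i+I_i\bigr),\qquad W_i\in\sW,\quad I_i\in\sI,
\]
with $I_0=0$ and $W_0|_{\omega=0}=0$. Every ansatz satisfies $\tilde u-U(z-s)\prec t^{-1/2}\bar ze^{-z_+}$.

\begin{lemma}\label{res}
With each ansatz one can associate $W_i^\sharp\in\sW$ and $I_i^\sharp\in\sI$, with $I_0^\sharp=0$, such that for all $M$
\[
\Res[\tilde u]-\sum_{0\le i<M}t^{-i/2}\bigl(t^{-1}\chi e^{-z}W_i^\sharp+I_i^\sharp\bigr)\prec t^{-M/2}e^{-z_+}.
\]
Suppose that a new ansatz is obtained by adding $t^{-n/2}(\chi e^{-z}W+I)$. Then the coefficients with $i<n$ are unchanged, $\cH_nW$ is added to $W_n^\sharp$, and $\cS(I+\chi e^{-z}W|_{\omega=0})$ is added to $I_n^\sharp$.
\end{lemma}
\begin{proof}
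Call a quantity negligible if it is $\prec t^{-M}e^{-z_+}$ for all $M$. Inner terms are negligible where $|z|\ge\ell^2$. Where $z\le-\ell^2$, so are $1-\tilde u$ and its derivatives, and hence $\Res[\tilde u]$.

\emph{The zone $z\ge\ell^2$.} Here $g(\tilde u)$ is negligible. So, up to negligible terms,
\[
\Res[\tilde u]=e^{-z}\cN\Bigl(e^s(z+\kappa-s)+\sum t^{-i/2}W_i\Bigr).
\]
By \eqref{N}, \eqref{Nz} and \eqref{NW}, this has an expansion $e^{-z}\sum_{i\ge0}t^{-i/2-1}W_i^\sharp$, which defines the $W_i^\sharp$.

\emph{The zone $|z|\le2\ell^2$.} Let $\sI^+=\sI+\chi e^{-z}\R[\ell,\xi',z]$. This space contains $U'(z-s)$. It is stable under products, derivatives, averages of bounded translations in $z$, and multiplication by polynomials or by $f^{(m)}(U(z-s))$. Taylor's formula in $\omega=z/\sqrt{Dt}$ gives an expansion
\begin{equation}\label{Phi}
\tilde u=U(z-s)+t^{-1/2}\Phi_1+t^{-1}\Phi_2+\cdots,\qquad\Phi_i\in\sI^+,
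\end{equation}
which may be differentiated in $t$ and $x$. Consider the quantities
\[
\partial_tz+\gamma(p),\quad\nabla_xz-p,\quad\nabla_x^2z,\quad z(t,x-h)-z+p\cdot h,\quad\partial_t\ell,\quad\partial_t\xi',\quad\nabla_x\xi' .
\]
By \eqref{dz} and \eqref{chart}, they expand in positive powers of $t^{-1/2}$, with coefficients polynomial in $(\ell,\xi',z,h)$. Therefore, for $\Phi\in\sI^+$ or $\Phi=U(z-s)$,
\[
(\partial_t-L)(t^{-i/2}\Phi)=t^{-i/2}\bigl(\cT\Phi+t^{-1/2}\Phi^{(1)}+\cdots\bigr),\qquad\Phi^{(l)}\in\sI^+ .
\]
Expand also $f(\tilde u)$ and $\sum t^{-i/2-1}\chi e^{-z}W_i^\sharp$ by Taylor's formula. We find $I_i^\sharp\in\sI^+$ for which the stated estimate holds in this zone, and $I_0^\sharp=\cT U-f(U)=0$.

\emph{Matching.} Write $I_i^\sharp=\chi e^{-z}\Pi_i(\ell,\xi',z)$ modulo $\sI$. The computations above hold for all $x\in\R^N$, even if $\G=\Z^N$. On the overlap $\ell^2\le z\le2\ell^2$ they give $\sum_{i<M}t^{-i/2}\Pi_i\prec t^{-M/2}$ for every $M$. If $\Pi_i$ were the first nonzero polynomial, then $\Pi_i(\ell,\xi',\lambda\ell^2)$ would tend to $0$ as $\ell\to\infty$, for all fixed $\xi'$ and $\lambda\in[1,2]$. This is impossible. So $I_i^\sharp\in\sI$, and the estimate holds in all three zones.

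\emph{Adding a term.} The change in the $W_i^\sharp$ is given by \eqref{NW}. It affects the inner zone only from order $t^{-n/2-1}$ on. In \eqref{Phi}, the added term starts with $t^{-n/2}(I+\chi e^{-z}W|_{\omega=0})$, which vanishes if $n=0$. Its leading contribution to the residual is obtained by applying $\cS$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{ind}
There are $W_i\in\sW$ and $I_i\in\sI$, $i\ge0$, such that for every $n\ge0$ the ansatz
\[
u^{(n)}=U(z-s)+\sum_{0\le i<n}t^{-i/2}(\chi e^{-z}W_i+I_i)
\]
satisfies $u-u^{(n)}\prec t^{-n/2}e^{-z_+}$, and has $W_i^\sharp=I_i^\sharp=0$ for $i<n$.
\end{proposition}
\begin{proof}
The case $n=0$ is Proposition \ref{conv}. Assume that $u^{(n)}$ has been constructed. Lemma \ref{solveS}, applied to each coefficient, gives $I_n\in\sI$ and a polynomial $\mathsf h(\ell,\xi')$ with
\[
\cS(I_n+\chi e^{-z}\mathsf h)=-I_n^\sharp .
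\]
Both vanish if $n=0$. By Lemma \ref{solveH} there is $W\in\sW$ with
\begin{equation}\label{Wn}
\cH_nW=-W_n^\sharp,\qquad W|_{\omega=0}=\mathsf h,
\end{equation}
and any such $W$ will do. Let $\tilde u=u^{(n)}+t^{-n/2}(\chi e^{-z}W+I_n)$. We still have $u-\tilde u\prec t^{-n/2}e^{-z_+}$. By Lemma \ref{res}, the coefficients of $\Res[\tilde u]$ vanish up to the index $n$. Since $\bar z\prec\sqrt t$, it follows that
\[
\Res[\tilde u]\prec t^{-\frac{n+1}2}\bar z^{-1}e^{-z_+},\qquad\text{and}\qquad\Res[\tilde u]\prec t^{-\frac{n+3}2}e^{-z}\ \text{ on }\{z\ge\ell^2\}.
\]
Proposition \ref{inner} now gives $u-\tilde u\prec t^{-(n+1)/2}\bar ze^{-z_+}$.

Set $E=t^{-1}e^z(u-\tilde u)$. Then $E\prec t^{-(n+2)/2}$, and $E\prec t^{-(n+3)/2}$ where $z\le2\ell^2$. On $\{z\ge\ell^2\}$,
\[
t\cM E=-e^z\bigl(\Res[\tilde u]+g(u)-g(\tilde u)\bigr)\prec t^{-(n+3)/2}.
\]
Proposition \ref{outer} with $j=n+2$ gives $w\in\sP_{n+2}$ such that
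\[
e^z(u-\tilde u)-t^{-n/2}w(1,\xi)\prec t^{-(n+1)/2}\quad\text{on }\{z\ge\ell^2\}.
\]
Write $w(1,\xi)=W^*(\xi',p\cdot\xi/\sqrt D)$. By the definition of $\sP_{n+2}$, the polynomial $W^*(\xi',\omega)$ is odd in $\omega$ and satisfies $\cH_nW^*=0$. Put $W_n=W+W^*$.

By Lemma \ref{res}, the coefficients of $\Res[u^{(n+1)}]$ vanish up to the index $n$. By \eqref{zX}, $\omega-p\cdot\xi/\sqrt D\prec t^{-1/2}$. Hence $u-u^{(n+1)}\prec t^{-(n+1)/2}e^{-z_+}$ where $z\ge\ell^2$. The same bound holds where $z\le\ell^2$, because there $\bar z\prec1$ and $\chi W^*\prec t^{-1/2}$.
\end{proof}

\section{The final argument}\label{s7}
\subsection{The expansion along a ray}
Let $x=|x|e$, so that $X$ is parallel to $e$ and $\zeta=p\cdot X+k\ell-s$.

If $\zeta\ge\ell^2$, then \eqref{lin} with $q=p$ gives $u\le Cte^{-\ell^2}$. If $\zeta\le-\ell^2$, then $y=\lambda y_e$ with $\lambda\ge0$ and $(1-\lambda)t\ge c\ell^2$. By convexity, $tJ(y)\le(1-\lambda)tJ(0)\le-c\ell^2$, and Proposition \ref{rough} gives $1-u\le Ce^{-c\ell^2}$. So \eqref{main} holds for $|\zeta|\ge\ell^2$, with any profiles that have the stated decay.

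If $|\zeta|\le\ell^2$, then $X=(\zeta+s-k\ell)e/(p\cdot e)$, and
\[
\xi_i'=\frac{q_i\cdot X}{\sqrt t},\qquad z-s=\zeta+\frac{X\cdot H^{-1}X}{2t}+\cdots .
\]
The last expansion is in powers of $1/t$, with coefficients polynomial in $(\ell,\zeta)$. Insert these expressions in the expansion \eqref{Phi} of $u^{(n+1)}$ and apply Taylor's formula. By Proposition \ref{ind} we obtain \eqref{main}. The profiles have the stated properties because $U'(z-s)$ and the $\Phi_i$ belong to $\sI^+$. Moreover, $U_{1,e}$ is the value of $\Phi_1$ at $\xi'=0$ and $z=\zeta+s$.

\subsection{The first correction}
By \eqref{Nz}, the ansatz $u^{(0)}$ has $W_0^\sharp=e^s(c_0-k\ell)$ for a constant $c_0$. Define $F$ by
\[
F'''(\omega)=k\int_0^\infty e^{-\omega v/2-v^2/4}dv,\qquad F(0)=F''(0)=0,\qquad F'(0)=-2k\sqrt\pi .
\]
Then $F\in\sW$. The function $\cH_0F=\frac\omega2F'-F''-F$ vanishes at $0$. Its derivative at $0$ is $-F'''(0)-\frac12F'(0)=0$, and its second derivative is $\frac\omega2F'''-F''''=k$. Hence $\cH_0F=\frac k2\omega^2$. Since $\cH_0\omega^2=-2$, we may take
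\[
W=e^s\Bigl(\tfrac12(c_0-k\ell)\omega^2+F(\omega)\Bigr)
\]
in \eqref{Wn} for $n=0$. The polynomial $W^*$ added at this step comes from $\sP_2$, so it is $\omega$ times a linear form in $\xi'$. Therefore $\partial_\omega W_0=-2k\sqrt\pi\,e^s$ at $\xi'=0$, $\omega=0$.

Now restrict to $\xi'=0$. Modulo $\sF+\R\chi e^{-z}$,
\[
\Phi_1=\chi e^{-z}\Bigl(\frac z{\sqrt D}\partial_\omega W_0+W_1\Bigr)\Big|_{\omega=0}+I_1\equiv-2k\sqrt{\frac\pi D}\,\chi ze^{s-z}\equiv2k\sqrt{\frac\pi D}\,U'(z-s).
\]
For $\xi'=0$ and $|z|\le2\ell^2$, \eqref{chart} gives $\eta\prec1/t$, so $\Res[U(z-s)]\prec1/t$ by \eqref{frozen}. The relation $I_1^\sharp=0$ for $u^{(2)}$ thus reads $\cS\Phi_1=0$. Since $\cS U'(\cdot-s)=0$, the uniqueness in Lemma \ref{solveS} yields $\Phi_1=2k\sqrt{\pi/D}\,U'(z-s)$. This is \eqref{U1}.

\subsection{Smoothness of the shift}
Fix $e_0$ and a nonzero function $\psi\ge0$ in $C_c^\infty(\{p_{e_0}\cdot\xi>0\})$. For $e$ in a small ball around $e_0$, set
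\[
A_t(e)=t^{-\frac{N+1}2}\int_\G V(t,x)\,\psi\Bigl(\frac{x-ty_e}{\sqrt t}\Bigr)dx .
\]
The function $V$ does not depend on $e$, and it is $O(\sqrt t)$ on the domain of integration. So $A_t$ is smooth, and $\|A_t\|_{C^m}\le C_mt^{m/2}$ for all $m$.

On the support of $\psi$ we have $z\asymp\sqrt t$, and $\omega$ expands in powers of $t^{-1/2}$ with coefficients polynomial in $(\ell,\xi)$. Proposition \ref{ind} then gives, for each $n$,
\[
A_t(e)=A_\infty(e)+\sum_{i=1}^nt^{-i/2}a_{i,e}(\ell)+O(t^{-n/2}),\qquad A_\infty(e)=e^{s(e)}\int_{\R^N}(p_e\cdot\xi)\,\psi(\xi)\,d\xi .
\]
Here the $a_{i,e}$ are polynomials of degree less than some $d=d(n)$. On the lattice we have also used that Riemann sums of smooth, compactly supported functions converge faster than any power of the mesh.

We remove the middle sum by Richardson extrapolation. Let $(\Sigma A)_t=A_{4t}$. The operator $(\Sigma-2^{-i})^d$ annihilates $t^{-i/2}a_{i,e}(\ell)$. Hence
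\[
\tilde A=\prod_{i=1}^n\Bigl(\frac{\Sigma-2^{-i}}{1-2^{-i}}\Bigr)^dA
\]
satisfies $\|\tilde A_t-A_\infty\|_\infty\le Ct^{-n/2}$ and $\|\tilde A_t\|_{C^{2m}}\le Ct^m$. By interpolation,
\[
\|\tilde A_{4t}-\tilde A_t\|_{C^m}\le Ct^{(2m-n)/4}.
\]
For $n>2m$, the sequence $\tilde A_{4^l}$ therefore converges in $C^m$. So $A_\infty$ is smooth. The integral in its definition is smooth and positive, and we conclude that $s\in C^\infty(\sn)$. Theorem \ref{t2} is proved.\qed

\subsection{Proof of Theorem \ref{t1}}
Let $\Psi(t,\zeta)=U_e(\zeta)+\sum_{i=1}^{n+1}t^{-i/2}U_{i,e}(\ell,\zeta)$ and $\zeta_0=U_e^{-1}(\theta)$. Then $\Psi(t,\cdot)\to U_e$ uniformly on $\R$, with all derivatives. By Proposition \ref{wave}, $\zeta_0$ is bounded and $U_e'\le-c$ near $\zeta_0$. So for large $t$ the equation $\Psi=\theta$ has a unique root $\zeta(t)$. The difference $\Psi-\theta$ has the sign of $\zeta(t)-\zeta$, and its modulus is at least $c\min(1,|\zeta-\zeta(t)|)$.

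Solving $\Psi=\theta$ order by order with Taylor's formula gives polynomials $\pi_{i,e}$ such that
\[
\zeta(t)=\zeta_0+\sum_{i=1}^nt^{-i/2}\pi_{i,e}(\ell)+O\bigl(t^{-\frac n2-\frac13}\bigr),\qquad\pi_{1,e}=-\frac{U_{1,e}(\ell,\zeta_0)}{U_e'(\zeta_0)}=-(N+2)\sqrt{\frac\pi{D_e}} .
\]
Since $u=\Psi+o(t^{-(n+1)/2})$ and $\zeta=(p_e\cdot e)(|x|-w^*(e)t)+k\ell-s(e)$, the theorem follows.\qed

\end{document}
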